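\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Almost everywhere defined monotone drifts]{Ornstein--Uhlenbeck processes with almost everywhere defined monotone drifts: strong well-posedness and equivalence of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ornstein--Uhlenbeck process, maximal monotone drift, cylindrical noise, pathwise uniqueness, Yosida approximation, quasi-invariance.}
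\subjclass{Primary 60H15; Secondary 47H05, 60G30, 60H10.}

\begin{abstract}
We study an Ornstein--Uhlenbeck process in a Hilbert space, with a variational linear part and non-degenerate cylindrical noise, perturbed by a maximal monotone drift. The drift need not be a gradient, and it is subject to no growth or integrability condition. We assume only that it is defined almost everywhere for the invariant Gaussian measure, and on a set of positive measure for some dilation of that measure. We prove that a strong solution exists from every initial point, that it is pathwise unique in a class containing all mild solutions in the usual sense, and that the Yosida approximations converge to it. Its transition probabilities and its invariant measure are equivalent to the Gaussian measure. Conversely, there is no mild solution if the domain of the drift is a null set. Examples show that neither the dilation nor the assumption on the linear part can be omitted.
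\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a real separable Hilbert space, and let $W$ be a cylindrical Wiener process in $H$. This paper concerns the equation
\begin{equation}\label{e.main}
dX_t\in\big(AX_t+F(X_t)\big)\,dt+\sigma\,dW_t,\qquad X_0=x\in H,
\end{equation}
where $F$ is an $m$-dissipative map with domain $D_F\subset H$, that is, $-F$ is maximal monotone. For $F=0$ the solution is an Ornstein--Uhlenbeck process, and we denote its invariant Gaussian measure by $\mu$. The assumptions on $A$ and $\sigma$ are given in Section~\ref{ss.setting}.

Without noise, an evolution equation governed by a maximal monotone operator is well posed whatever the size of the operator \cite{Brezis}. With cylindrical noise the It\^o correction in $|X_t|^2$ is infinite, and the existing theory compensates for this by further assumptions on $F$. Gordina, R\"ockner and Teplyaev \cite{GRT} point to the search for optimal, or nearly optimal, conditions on $F$ as a long-standing problem. They assume that the Ornstein--Uhlenbeck process lies in $D_F$ almost everywhere and that the drift is bounded on balls. They then construct \emph{pseudo-weak solutions}, which are weak limit points of the Yosida approximations, and leave uniqueness open. Their two assumptions together force $D_F=H$ (Remark~\ref{r.GRT}). To reach singular drifts one therefore has to remove the bound.

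Our main result, Theorem~\ref{t.wp}, shows that nothing quantitative is needed in its place. If $A$ is self-adjoint, or more generally variational with the Kato square root property, then \eqref{e.main} is strongly well posed for every $x\in H$ as soon as
\begin{equation}\label{e.cond}
\mu(D_F)=1\qquad\text{and}\qquad\mu(\theta^{-1}D_F)>0\ \text{ for some }\theta>1 .
\end{equation}
These conditions involve the domain of $F$ and not its values. Under the same conditions the transition probabilities and the invariant measure are equivalent to $\mu$ (Theorem~\ref{t.eq}). This proves the quasi-invariance anticipated in \cite{GRT}, although a Girsanov density on path space need not exist. In the other direction, $\mu(D_F)>0$ is necessary for the existence of a mild solution. If $D_F$ is a linear space, then \eqref{e.main} is thus solvable \emph{if and only if} $\mu(D_F)=1$ (Theorem~\ref{t.nec}). Finally, Theorem~\ref{t.sharp} shows that the main result is false for $\theta=1$, and that it is false for general dissipative generators $A$.

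The usual approach to \eqref{e.main} is to subtract the Ornstein--Uhlenbeck process $W_A$. Under \eqref{e.cond} this gives no estimate, since nothing controls $F(W_A(t))$ as a function of $t$. The main idea of the paper is to subtract a different path. We show in Theorem~\ref{t.conf} that a correction of finite parabolic energy keeps $W_A$, \emph{at all times}, within a bounded Cameron--Martin distance of any given closed convex set of positive measure. The correction may be too rough for Girsanov's theorem, but the dissipation of $A$ absorbs it. On a suitable convex set, monotonicity alone supplies the required bounds.

We now compare our assumptions with earlier ones. The theory in \cite[Section 7.2]{DPZ} and \cite{Cerrai} uses an auxiliary Banach space in which $W_A$ is continuous and the coefficients are again dissipative. Da Prato and R\"ockner \cite{DPR}, followed by \cite{DPRW,BCR}, allow a general $m$-dissipative $F$. They postulate an infinitesimally invariant measure for which the drift is square integrable, and the equation is solved from time zero only outside an exceptional set of initial points. Gradient drifts can be treated through their explicit invariant measure \cite{ASZ,DFRV}. Scalar superposition operators of arbitrary growth are treated in \cite{Barbu,Marinelli}. We know of no earlier well-posedness theorem with cylindrical noise for abstract monotone drifts that dispenses with all such hypotheses.

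Several of our tools are borrowed. Inequality \eqref{e.key} is of the type used by C\'epa \cite{Cepa} and R\u a\c scanu \cite{Rascanu} under interior point conditions. The diffusion in the proof of Theorem~\ref{t.conf} is a non-symmetric analogue of the distorted Brownian motion of \cite{AHS}. Doubling the time variable goes back to Kru\v zkov and B\'enilan \cite{Benilan}, and deducing convergence in probability from compactness and uniqueness follows Gy\"ongy and Krylov \cite{GK}. Lemma~\ref{l.ac} is an $L^1$ endpoint form of the time-shifted Girsanov method of Mattingly and Suidan \cite{MS}; see also \cite{MRS,CHT}. For the standard Ornstein--Uhlenbeck operator, absolute continuity of invariant measures under integrable perturbations was proved in \cite{BSS}.

Two cases are not treated here. Unlike \cite{GRT}, we take $F$ independent of time, and our uniqueness proof uses this. Unlike \cite{DPR}, we do not construct solutions when $0<\mu(D_F)<1$, where a reflection term may have to be added to the equation.

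\section{Setting and main results}

\subsection{Setting and assumptions}\label{ss.setting}

We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the inner product and the norm of $H$. Let $V$ be a Hilbert space embedded densely and continuously in $H$, so that $V\subset H\subset V^*$. The duality between $V^*$ and $V$ is also written $\la\cdot,\cdot\ra$. The process $W$ is defined on a filtered probability space $(\Omega,\mathcal F,\mathcal F_t,\PP)$ satisfying the usual conditions. The letter $c$ denotes constants which may change from line to line.

\begin{as}\label{A1}
The operator $A:V\to V^*$ is bounded and coercive. We choose the norm of $V$ so that
\[
-\la Av,v\ra=|v|_V^2\geqslant\beta|v|^2,\qquad v\in V,
\]
where $\beta>0$. Moreover,
\begin{equation}\label{e.sq}
\int_0^\infty\big(|e^{tA}\xi|^2+|e^{tA^*}\xi|^2\big)\,dt\leqslant c\,|\xi|_{V^*}^2,\qquad\xi\in V^*.
\end{equation}
\end{as}

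Here $e^{tA}$ is the analytic semigroup generated by $A$ on $V^*$ and on $H$. By the spectral theorem, Assumption~\ref{A1} holds for every self-adjoint $A\leqslant-\beta$, with $V=D((-A)^{1/2})$. By the quadratic estimates of \cite{McIntosh}, \eqref{e.sq} also holds whenever $D((-A)^{1/2})=D((-A^*)^{1/2})=V$.

\begin{as}\label{A2}
The operator $\sigma$ is bounded on $H$ with a bounded inverse, and $\int_0^1t^{-\eps}\|e^{tA}\|_{HS}^2\,dt<\infty$ for some $\eps>0$.
\end{as}

It follows \cite{DPZ} that $W_A(t):=\int_0^te^{(t-s)A}\sigma\,dW_s$ has continuous paths in $H$. The invariant measure of the Ornstein--Uhlenbeck process is
\[
\mu=N(0,Q),\qquad Q=\int_0^\infty e^{tA}\sigma\sigma^*e^{tA^*}dt .
\]

Throughout the paper $F:D_F\to2^H$ is $m$-dissipative. This means that $\la f-f',u-u'\ra\leqslant0$ whenever $f\in F(u)$ and $f'\in F(u')$, and that $I-F$ is onto. We denote by $F_0(u)$ the element of $F(u)$ of least norm. The set $D_F$ is Borel, see Section~\ref{ss.convex}.

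\begin{as}\label{A3}
We have $\mu(D_F)=1$, and $\mu(\{u:\theta u\in D_F\})>0$ for some $\theta>1$.
\end{as}

Both conditions hold if $D_F$ contains a linear subspace of full measure.

\begin{rem}\label{r.GRT}
If $F_0$ is bounded on bounded subsets of $D_F$, as in \cite{GRT}, then $D_F$ is closed by the closedness property of the graph recalled in Section~\ref{ss.Yosida}. If $D_F$ also carries a non-degenerate Gaussian measure, then $D_F=H$.
\end{rem}

\subsection{Regular solutions and their properties}

\begin{df}\label{d.sol}
A \emph{mild solution} of \eqref{e.main} is a continuous adapted process $X$ in $H$, together with a progressively measurable process $f$ in $H$, such that almost surely the following holds. For almost every $t$ we have $X_t\in D_F$ and $f_t\in F(X_t)$, the function $|f_t|_{V^*}$ is locally integrable on $[0,\infty)$, and
\begin{equation}\label{e.mild}
X_t=e^{tA}x+\int_0^te^{(t-s)A}f_s\,ds+W_A(t),\qquad t\geqslant0 .
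\end{equation}
The solution is \emph{regular} if almost surely, for all $T>0$, we have $X-W_A\in L^2(0,T;V)$ and
\begin{equation}\label{e.reg}
\lim_{\eps\to0}\frac1\eps\int_0^\eps\!\int_0^T\big|\la f_{t+r}-f_t,X_{t+r}-X_t\ra\big|\,dt\,dr=0 .
\end{equation}
\end{df}

For a fixed $\omega$ we use the same terms for a pair of functions $(X,f)$ on an interval $[0,T)$ which has these properties on compact subintervals.

\begin{rem}
A mild solution in the usual sense, that is, one for which $|f_t|$ is locally integrable, is always regular. Indeed, $X-W_A\in L^2(0,T;V)$ because $\int_0^\infty|e^{tA}u|_V^2dt=|u|^2/2$, and \eqref{e.reg} follows from the continuity of $X$. By Theorem~\ref{t.sharp}(ii), the usual class is too small for an existence theorem.
\end{rem}

Let $F_\alpha:=\alpha^{-1}\big((I-\alpha F)^{-1}-I\big)$, $\alpha>0$, be the Yosida approximations of $F$. They are Lipschitz, so \eqref{e.main} with $F_\alpha$ in place of $F$ has a unique solution $X^{\alpha,x}$ in the usual mild sense.

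\begin{thm}[Well-posedness]\label{t.wp}
Suppose Assumptions~\ref{A1}, \ref{A2} and \ref{A3} hold, and let $x\in H$. Then \eqref{e.main} has a regular solution $X^x$, with $f_t=F_0(X^x_t)$, which is adapted to the completed filtration of $W$. Every regular solution with the same $x$ and $W$ is indistinguishable from $X^x$. Moreover,
\begin{equation}\label{e.conv}
\lim_{\alpha\to0}\E\sup_{t\leqslant T}|X^{\alpha,x}_t-X^x_t|^2=0\qquad\text{for all }T>0 .
\end{equation}
\end{thm}

In particular, the pseudo-weak solution in the sense of \cite{GRT} exists, is unique, and solves the equation.

\begin{thm}[Equivalence of measures]\label{t.eq}
Under the same assumptions $|X^x_t-X^{x'}_t|\leqslant e^{-\beta t}|x-x'|$ almost surely, and the laws $P_t(x,\cdot)$ of $X_t^x$ form a Markov semigroup with a unique invariant probability measure $\nu$. For all $t>0$ and $x\in H$, the measures $P_t(x,\cdot)$, $\nu$ and $\mu$ are equivalent. Consequently $\nu$ is quasi-invariant under translation by $v\in H$ if and only if $v\in V$.
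\end{thm}

The next two theorems show how close these assumptions are to being necessary.

\begin{thm}[A necessary condition]\label{t.nec}
Suppose Assumptions~\ref{A1} and \ref{A2} hold. If \eqref{e.main} has a mild solution for some $x$, then $\mu(D_F)>0$. If $D_F$ is a linear subspace, then either $\mu(D_F)=0$ and there is no mild solution for any $x$, or $\mu(D_F)=1$ and Theorems~\ref{t.wp} and~\ref{t.eq} apply.
\end{thm}

\begin{thm}[Sharpness]\label{t.sharp}
Let $\sigma=I$. In {\rm(i)} and {\rm(ii)} let $A$ be the Dirichlet Laplacian on $(0,1)$.
\begin{enumerate}
\item[(i)] There is an $F$ with $\mu(D_F)=1$ such that \eqref{e.main} has no mild solution for $\mu$-a.e.\ $x$.
\item[(ii)] There is an $F$ satisfying Assumption~\ref{A3} such that, for $\mu$-a.e.\ $x$ and all $T>0$, we have $\int_0^T|F_0(X^x_t)|\,dt=\infty$ almost surely. The law of $X^x$ on $C([0,T];H)$ is then not absolutely continuous with respect to that of the Ornstein--Uhlenbeck process started at $x$.
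\item[(iii)] There are a normal operator $A$, satisfying $\la Au,u\ra\leqslant-|u|^2$ and Assumption~\ref{A2}, and an $F$ satisfying Assumption~\ref{A3}, with the following properties. For all $x$ and $T>0$ we have $|X_T^{\alpha,x}|\to\infty$ in probability as $\alpha\to0$. Equation \eqref{e.main} has no solution, even if the integrability of $f$ and \eqref{e.mild} are required only coordinatewise.
\end{enumerate}
\end{thm}

We prove Theorems~\ref{t.wp}, \ref{t.eq} and \ref{t.nec} in Section~\ref{s.Girsanov}, using the pathwise estimates of Section~\ref{s.est}. Section~\ref{s.ex} contains an application and the proof of Theorem~\ref{t.sharp}. Assumptions~\ref{A1} and \ref{A2} are in force in Sections~\ref{s.prelim}--\ref{s.Girsanov}.

\section{Preliminaries: Yosida approximations, convex sets and uniqueness}\label{s.prelim}

\subsection{Yosida approximations to $F$}\label{ss.Yosida}

The following facts can be found in \cite[Chapter II]{Brezis}. The graph of $F$ is sequentially closed for strong convergence of the argument and weak convergence of the value. Each $F_\alpha$ is dissipative, and $F_\alpha(u)\in F(u+\alpha F_\alpha(u))$ for all $u\in H$. For $u\in D_F$ we have $|F_\alpha(u)|\leqslant|F_0(u)|$ and $F_\alpha(u)\to F_0(u)$ as $\alpha\to0$.

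We use Girsanov's theorem in the following form. Let $q$ be progressively measurable with $\int_0^t|q_s|^2ds\leqslant b^2$, and let $\widehat\PP$ be the Girsanov measure under which $W+\int_0^\cdot q_sds$ is a cylindrical Wiener process on $[0,t]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e.gir}
(\E\,\Theta)^2\leqslant e^{b^2}\,\widehat\E\,\Theta^2
\end{equation}
for bounded random variables $\Theta$.

This gives Wang's Harnack inequality (compare \cite{DPRW}) for the semigroup $P_t^\alpha$ of $X^{\alpha,x}$: for bounded Borel functions $\phi$,
\begin{equation}\label{e.harnack}
\big(P^\alpha_t\phi(x)\big)^2\leqslant P^\alpha_t(\phi^2)(x')\,\exp\big(\|\sigma^{-1}\|^2|x-x'|^2/t\big).
\end{equation}
Indeed, let $Y$ solve the approximating equation from $x'$ on $[0,t)$, with the additional drift $(X_s^{\alpha,x}-Y_s)/(t-s)$. By dissipativity $|X^{\alpha,x}_s-Y_s|\leqslant(1-s/t)|x-x'|$. So the additional drift is bounded by $|x-x'|/t$ and $Y_t=X^{\alpha,x}_t$, and \eqref{e.gir} applies.

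\subsection{The Ornstein--Uhlenbeck semigroup}\label{ss.OU}

The semigroup $e^{tA}$ is contractive and bounded analytic on $H$. Together with \eqref{e.sq} this gives
\begin{equation}\label{e.smooth}
|e^{tA}\xi|\leqslant ct^{-1/2}|\xi|_{V^*},\qquad|Ae^{tA}\xi|\leqslant ct^{-3/2}|\xi|_{V^*},\qquad t>0 .
\end{equation}
In particular $|e^{tA}v-v|\leqslant c\sqrt t\,|v|_V$. Since $e^{tA}$ is compact, the embeddings $V\subset H\subset V^*$ are compact. Thus the closed unit ball $B$ of $V$ is compact in $H$.

For $\xi\in H$ we have
\begin{equation}\label{e.Q}
c^{-1}|\xi|_{V^*}\leqslant|Q^{1/2}\xi|\leqslant c|\xi|_{V^*},\qquad|Q\xi|_V\leqslant c|Q^{1/2}\xi| .
\end{equation}
The second inequality follows from \eqref{e.sq}, and the third follows from the second by duality. The first follows from \eqref{e.sq} and the identity $\la\xi,v\ra=-2\int_0^\infty\la e^{tA^*}\xi,e^{tA}Av\ra dt$ for $v\in V$. Hence $V$ is the Cameron--Martin space of $\mu$. Recall that Borel linear subspaces, and Borel sets invariant under translations by $V$, have $\mu$-measure $0$ or $1$ \cite[Section 2.5]{Bogachev}.

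Let $R_t(x,\cdot)$ be the law of $e^{tA}x+W_A(t)$. Since $\sigma$ is invertible,
\begin{equation}\label{e.grad}
|DR_t\phi|\leqslant ct^{-1/2}\sup|\phi|,
\end{equation}
see \cite[Chapter 9]{DPZ}. By \eqref{e.harnack} with $F=0$, for fixed $t>0$ the measures $R_t(x,\cdot)$ are equivalent to each other, and therefore to their mixture $\mu$. Write $\mu_t:=R_t(0,\cdot)$. Dividing the same inequality by its exponential factor and integrating in $x'$ against $\mu$, we obtain for Borel sets $\Gamma$
\begin{equation}\label{e.mut}
\mu_t(\Gamma)^2\leqslant c_s\,\mu(\Gamma),\qquad t\geqslant s>0 .
\end{equation}

\subsection{Convex sets associated with $F$}\label{ss.convex}

The sets
\[
G_N:=\{u\in D_F:\ |u|\leqslant N,\ |F_0(u)|\leqslant N\}
\]
are closed and increase to $D_F$. Let $C_N$ be the closed convex hull of $G_N$. If $f\in F(u)$ or $f=F_\alpha(u)$, then
\begin{equation}\label{e.hull}
\la f,u-p\ra\leqslant N(|u|+N),\qquad p\in C_N .
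\end{equation}
For $p\in G_N$ this follows from dissipativity. It extends to $C_N$ because the left-hand side is affine and continuous in $p$.

\begin{lem}\label{l.K}
Under Assumption~\ref{A3} there are $\kappa>0$ and a bounded closed convex symmetric set $C$ with $\mu(C)>0$ which have the following property. Put $K:=C+B$ and $|f|_K:=\sup_{p\in K}\la f,p\ra$. For every $R\geqslant0$ there is a constant $c_R$ such that
\begin{equation}\label{e.key}
\kappa|f|_K+R|f|_{V^*}\leqslant-\la f,u-y\ra+c_R(1+|u-y|)
\end{equation}
whenever $y\in K$, and $f\in F(u)$ or $f=F_\alpha(u)$ for some $\alpha>0$.
\end{lem}

\begin{proof}
First we show that for every $R$ we have $RB\subset C_N$ for large $N$. Suppose $v\in RB\setminus C_N$. By the Hahn--Banach theorem and \eqref{e.Q} there is $\ell\neq0$ such that
\[
\la p,\ell\ra\leqslant\la v,\ell\ra\leqslant cR|Q^{1/2}\ell|,\qquad p\in C_N .
\]
So $\mu(C_N)$ is at most the probability that a standard normal variable is less than $cR$. This fails for large $N$, because $\mu(C_N)\to1$. By convexity it follows that for all $\lambda\in(0,1)$, $N$ and $R$,
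\begin{equation}\label{e.absorb}
\lambda C_N+RB\subset C_{N'}\quad\text{for some }N' .
\end{equation}

Choose $N_0$ with $\mu(\theta^{-1}C_{N_0})>0$. The set $\theta^{-1}C_{N_0}+V$ has full measure by the zero-one law. By \eqref{e.absorb} it is contained in $\bigcup_N\theta^{-1/2}C_N$. Thus $\mu(\theta^{-1/2}C_{N_1})>1/2$ for some $N_1$, and
\[
C:=\theta^{-1/2}\big(C_{N_1}\cap(-C_{N_1})\big)
\]
has positive measure. Take $\kappa>0$ with $1+\kappa<\theta^{1/2}$. By \eqref{e.absorb}, for every $R$ the set $(1+\kappa)K+RB$ lies in some $C_N$. Apply \eqref{e.hull} to $p=y-\kappa y'-v$, and take the supremum over $y'\in K$ and $v\in RB$. Since $K$ is bounded, this gives \eqref{e.key}.
\end{proof}

\subsection{Doubling the time variable}

The spaces $L^1(0,T;V^*)$ and $L^2(0,T;V)$ are not in duality, so the usual chain rule is not available for our solutions. The next lemma replaces it.

\begin{lem}\label{l.cross}
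Let $u^1,u^2\in L^2(0,T;V)$ be weakly continuous in $H$ and absolutely continuous in $V^*$, with $\dot u^i=Au^i+k^i$ and $k^i\in L^1(0,T;V^*)$. Then for $t<T$
\begin{multline*}
\la u^1_t,u^2_t\ra-\la u^1_0,u^2_0\ra+2\int_0^t(u^1_s,u^2_s)_V\,ds\\
=\lim_{\eps\to0}\frac1\eps\int_0^\eps\!\int_0^t\big(\la k^1_s,u^2_{s+r}\ra+\la k^2_{s+r},u^1_s\ra\big)\,ds\,dr .
\end{multline*}
\end{lem}

\begin{proof}
The double integral converges absolutely. Let $\bar u_s$ and $\bar k_s$ be the averages of $u^2$ and $k^2$ over $[s,s+\eps]$. Then $\bar u$ is absolutely continuous in $V$, so the product rule gives
\[
\frac d{ds}\la u^1_s,\bar u_s\ra=\la Au^1_s+k^1_s,\bar u_s\ra+\la A\bar u_s+\bar k_s,u^1_s\ra .
\]
The two terms containing $A$ add up to $-2(u_s^1,\bar u_s)_V$. Integrate over $[0,t]$, and note that $\bar u\to u^2$ in $L^2(0,t;V)$ and weakly in $H$ at each time.
\end{proof}

\begin{prop}\label{p.uniq}
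For a fixed $\omega$, two regular solutions on $[0,T)$ with the same initial point coincide.
\end{prop}

\begin{proof}
Put $u=X^1-X^2$ and $k=f^1-f^2$. Since $u$ is locally square integrable in $V$, \eqref{e.mild} gives $\dot u=Au+k$ and $u_0=0$. Expanding both sides, we see that for $s'=s+r$
\begin{align*}
\la k_s,u_{s'}\ra+\la k_{s'},u_s\ra={}&\la f^1_s-f^2_{s'},X^1_s-X^2_{s'}\ra+\la f^2_s-f^1_{s'},X^2_s-X^1_{s'}\ra\\
&-\sum_{i=1,2}\la f^i_s-f^i_{s'},X^i_s-X^i_{s'}\ra .
\end{align*}
The first two terms on the right are non-positive. Hence Lemma~\ref{l.cross} with $u^1=u^2=u$, together with \eqref{e.reg}, gives $|u_t|^2\leqslant0$.
\end{proof}

\section{Almost sure estimates of the approximations}\label{s.est}

\subsection{Confining the Ornstein--Uhlenbeck process}

Let $\mathcal W_T$ be the Hilbert space of all $g\in L^2(0,T;V)$ with $\dot g\in L^2(0,T;V^*)$. Recall that $\mathcal W_T$ embeds continuously in $C([0,T];H)$, and that $\frac d{dt}|g|^2=2\la\dot g,g\ra$ for $g\in\mathcal W_T$.

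\begin{thm}\label{t.conf}
Let $C\subset H$ be closed and convex with $\mu(C)>0$, and let $T>0$. There is $g\in L^2(\Omega;\mathcal W_T)$ such that almost surely
\[
W_A(t)+g_t\in C+B\qquad\text{for all }t\in[0,T].
\]
\end{thm}

\begin{proof}
We construct stationary diffusions whose laws concentrate on $C+B$ and whose drifts are bounded in mean square in $V^*$. We then take a weak limit.

\emph{Step 1: the drifts.} Let $d(u):=\inf\{|v|_V:\ v\in V,\ u-v\in C\}\in[0,\infty]$, and put $\varphi:=(1-d)^+$. This Borel function equals $1$ on $C$, vanishes outside the closed convex set $C+B$, and satisfies $|\varphi(u+v)-\varphi(u)|\leqslant|v|_V$.

Choose $\ell_1,\ell_2,\ldots\in D(A^*)$ which are orthonormal and complete for the inner product $\la Q\cdot,\cdot\ra$. Under $\mu$ the variables $\la u,\ell_i\ra$ are independent standard normal, and they generate the Borel $\sigma$-field up to null sets. By \eqref{e.Q} we have $|\sum_is_iQ\ell_i|_V\leqslant c(\sum_is_i^2)^{1/2}$. Hence the conditional expectation of $\varphi$ given the first $n$ variables is a Lipschitz function of them, with a constant independent of $n$. Mollifying it, we obtain cylindrical functions $\varphi_n$ with bounded derivatives of all orders such that
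\[
0\leqslant\varphi_n\leqslant1,\qquad|Q^{1/2}D\varphi_n|\leqslant c,\qquad\varphi_n\to\varphi\ \text{ in }L^2(\mu).
\]
Define
\[
\rho_n:=Z_n^{-1}(\varphi_n^2+1/n),\qquad\pi_n:=\rho_n\mu,\qquad b_n:=-AQD\log\rho_n,
\]
where $Z_n$ makes $\pi_n$ a probability measure. Then $\lim Z_n\geqslant\mu(C)>0$. For $\ell\in D(A^*)$ the Lyapunov equation
\begin{equation}\label{e.lyap}
AQ\ell+QA^*\ell=-\sigma\sigma^*\ell
\end{equation}
shows that $AQ\ell\in H$. So $b_n:H\to H$ is bounded and Lipschitz. By \eqref{e.Q},
\begin{equation}\label{e.cost}
\int|b_n|_{V^*}^2\,d\pi_n\leqslant c\int\frac{|Q^{1/2}D\rho_n|^2}{\rho_n}\,d\mu\leqslant\frac c{Z_n}.
\end{equation}

\emph{Step 2: stationarity.} On an extension of the probability space, let $Y^n$ solve
\[
dY^n=\big(AY^n+b_n(Y^n)\big)dt+\sigma\,dW,
\]
where $Y^n_0$ has law $\pi_n$ and is independent of $W$. We claim that the law $\pi_{n,t}$ of $Y^n_t$ equals $\pi_n$.

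Let $L$ be the Ornstein--Uhlenbeck operator. For $\phi=e^{i\la\cdot,\ell\ra}$ with $\ell\in D(A^*)$ we have $L\phi=\big(i\la\cdot,A^*\ell\ra-\frac12|\sigma^*\ell|^2\big)\phi$. Gaussian integration by parts and \eqref{e.lyap} give
\[
\int L\phi\,\rho_n\,d\mu=\int\la AQD\rho_n,D\phi\ra\,d\mu=-\int\la b_n,D\phi\ra\,d\pi_n .
\]
The linear span of these exponentials is invariant under $R_t$. For $\phi$ in this span we therefore get the first of the identities
\begin{align*}
\int\phi\,d\pi_n&=\int R_t\phi\,d\pi_n+\int_0^t\!\int\la b_n,DR_{t-s}\phi\ra\,d\pi_n\,ds,\\
\int\phi\,d\pi_{n,t}&=\int R_t\phi\,d\pi_n+\int_0^t\!\int\la b_n,DR_{t-s}\phi\ra\,d\pi_{n,s}\,ds .
\end{align*}
The second is It\^o's formula for $R_{t-s}\phi(Y^n_s)$. The real functions in the span that are bounded by $1$ determine the total variation norm. Subtracting the two identities and using \eqref{e.grad}, we find
\[
\|\pi_{n,t}-\pi_n\|_{TV}\leqslant c\sup|b_n|\int_0^t(t-s)^{-1/2}\|\pi_{n,s}-\pi_n\|_{TV}\,ds .
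\]
Gronwall's lemma proves the claim.

\emph{Step 3: the limit.} The process $u^n:=Y^n-W_A$ solves $\dot u^n=Au^n+b_n(Y^n)$ with $u^n_0=Y^n_0$. The energy estimate for this equation, stationarity and \eqref{e.cost} give
\[
\sup_n\E\|u^n\|_{\mathcal W_T}^2\leqslant c\sup_n\int\big(|u|^2+T|b_n(u)|^2_{V^*}\big)\,\pi_n(du)<\infty .
\]
Hence a subsequence of $g^n:=\E[u^n\,|\,W]$ converges weakly in $L^2(\Omega;\mathcal W_T)$ to some $g$. The functional
\[
\Psi(g):=\E\int_0^T\dist\big(W_A(t)+g_t,\,C+B\big)\,dt,
\]
with the distance taken in $H$, is convex and continuous. It is therefore weakly lower semicontinuous. By Jensen's inequality,
\[
\Psi(g^n)\leqslant T\int\dist(u,C+B)\,\rho_n(u)\,\mu(du).
\]
The right-hand side tends to $0$, since $\varphi$ vanishes outside $C+B$. Thus $\Psi(g)=0$, and the assertion follows from the continuity of $W_A+g$.
\end{proof}

\subsection{Pathwise \emph{a priori} estimates}\label{ss.apriori}

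Suppose Assumption~\ref{A3} holds, and fix $x$ and $T$. Apply Theorem~\ref{t.conf} to the set $C$ of Lemma~\ref{l.K}, and put
\[
y:=W_A+g,\qquad h:=Ag-\dot g .
\]
Almost surely $y$ is continuous in $H$ with values in $K$. Also $\E\int_0^T|h|_{V^*}^2dt<\infty$. Write $X^\alpha=X^{\alpha,x}$, $f^\alpha=F_\alpha(X^\alpha)$ and $z^\alpha=X^\alpha-y$. Then $z^\alpha\in\mathcal W_T$ and
\begin{equation}\label{e.z}
\dot z^\alpha=Az^\alpha+f^\alpha+h,\qquad\frac d{dt}|z^\alpha|^2+2|z^\alpha|_V^2=2\la f^\alpha+h,z^\alpha\ra .
\end{equation}
By \eqref{e.key} with $R=0$, the function
\[
\eta^\alpha:=-\la f^\alpha,z^\alpha\ra+c_0(1+|z^\alpha|)
\]
satisfies $\eta^\alpha\geqslant\kappa|f^\alpha|_K\geqslant0$.

\begin{prop}\label{p.apriori}
Let $m:=c(1+|h|^2_{V^*})$ with a sufficiently large constant $c$, and let $M:=|x-y_0|^2+\int_0^Tm\,dt$. Then $\E M<\infty$. Almost surely, for all $\alpha>0$ and $0\leqslant s\leqslant t\leqslant T$,
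\begin{equation}\label{e.energy}
|z^\alpha_t|^2+\int_s^t\big(|z^\alpha|_V^2+2\eta^\alpha\big)\,dr\leqslant|z^\alpha_s|^2+\int_s^tm\,dr\leqslant M .
\end{equation}
Moreover, for all $R>0$ and all Borel sets $I\subset[0,T]$,
\begin{equation}\label{e.ui}
\int_I|f^\alpha|_{V^*}dt\leqslant\frac{M+c_R(1+\sqrt M)\Leb(I)}R .
\end{equation}
In particular, the family $(|f^\alpha|_{V^*})_{\alpha>0}$ is almost surely uniformly integrable on $[0,T]$.
\end{prop}

\begin{proof}
We have $\E M<\infty$ because $K$ is bounded. By \eqref{e.z} and Young's inequality,
\[
\frac d{dt}|z^\alpha|^2+2|z^\alpha|_V^2+2\eta^\alpha=2c_0(1+|z^\alpha|)+2\la h,z^\alpha\ra\leqslant|z^\alpha|_V^2+m .
\]
This proves \eqref{e.energy}. By \eqref{e.key} we have $R|f^\alpha|_{V^*}\leqslant\eta^\alpha+c_R(1+|z^\alpha|)$, which gives \eqref{e.ui}.
\end{proof}

\section{Girsanov transforms and proofs of the main results}\label{s.Girsanov}

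\subsection{A time-shifted Girsanov transform and proof of Theorem~\ref{t.nec}}

To pass to the limit in $F_\alpha(X^\alpha)$, we need to know that $X^\alpha$ spends little time in sets of small $\mu$-measure. A bound on the drift in $L^1(0,T;V^*)$ is enough for this.

\begin{lem}\label{l.ac}
Let $\xi$ be an $\mathcal F_0$-measurable random element of $H$, and let $f$ be progressively measurable with $\int_0^T|f|_{V^*}dt<\infty$ almost surely. Put
\[
O_t:=e^{tA}\xi+W_A(t),\qquad X_t:=O_t+\int_0^te^{(t-s)A}f_s\,ds .
\]
Then for all Borel sets $\Gamma\subset H$ and all $a,b>0$,
\begin{multline*}
\frac1T\int_0^T\PP(X_t\in\Gamma)\,dt\leqslant\PP\Big(\frac1T\int_0^T|f|_{V^*}dt>a\Big)+\frac{ca}b\\
+e^{b^2/2}\Big(\frac1T\int_0^T\PP(O_t\in\Gamma)\,dt\Big)^{1/2},
\end{multline*}
where $c$ depends only on $A$ and $\sigma$.
\end{lem}

\begin{proof}
Fix a non-negative $\chi\in C_c^\infty((0,1))$ with integral $1$. For $k:\R\to V^*$, $t\in\R$ and $u>0$, let
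\[
Sk(t,u):=\int_u^\infty\chi\Big(\frac u\tau\Big)e^{(\tau-u)A}k_{t-\tau}\,\frac{d\tau}\tau=\int_0^1\chi(p)\,e^{(1/p-1)uA}k_{t-u/p}\,\frac{dp}p .
\]
We regard $Sk$ as a function of $t$ with values in $\mathcal H:=L^2(0,\infty;H)$. By the second formula, Minkowski's inequality and \eqref{e.sq}, the operator $S$ is bounded from $L^2(\R;V^*)$ to $L^2(\R;\mathcal H)$. By the first formula it is a convolution with a kernel $\mathcal K(\tau):V^*\to\mathcal H$ which vanishes for $\tau<0$. From \eqref{e.smooth} we get $\|\mathcal K(\tau)\|\leqslant c\tau^{-1}$ and $\|\mathcal K'(\tau)\|\leqslant c\tau^{-2}$.

By the Calder\'on--Zygmund theorem for operator-valued kernels \cite{BCP}, an $L^2$-bounded convolution operator with such a kernel is of weak type $(1,1)$:
\begin{equation}\label{e.weak}
\Leb\{t:\ \|Sk(t,\cdot)\|_{\mathcal H}\geqslant\lambda\}\leqslant\frac c\lambda\int_\R|k|_{V^*}dt .
\end{equation}
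This holds first for bounded $k$ with compact support. It extends to all $k\in L^1(\R;V^*)$ by Fatou's lemma, because $k\mapsto Sk(t,u)$ is continuous on $L^1$ for each $(t,u)$.

Take $k=f\mathbf 1_{[0,T]}$, fix $t\in(0,T]$, and put $q^t_r:=\sigma^{-1}Sk(t,t-r)$ for $0\leqslant r<t$. This process is continuous in $r$. It is adapted, since $q_r^t$ involves $f_s$ only for $s<r$. By Fubini's theorem in $V^*$,
\[
\int_0^te^{(t-r)A}\sigma q^t_r\,dr=\int_0^te^{(t-s)A}f_s\,ds .
\]
Let $\hat q$ equal $q^t$ until $\int_0^r|q^t_s|^2ds$ reaches $b^2$, and equal $0$ afterwards. On the event $\{\int_0^t|q_r^t|^2dr<b^2\}$, the variable $X_t$ coincides with
\[
e^{tA}\xi+\int_0^te^{(t-r)A}\sigma\,(dW_r+\hat q_r\,dr).
\]
Under the Girsanov measure associated with $\hat q$, this variable has the law of $O_t$. So \eqref{e.gir} gives
\[
\PP(X_t\in\Gamma)\leqslant\PP\Big(\int_0^t|q_r^t|^2dr\geqslant b^2\Big)+e^{b^2/2}\,\PP(O_t\in\Gamma)^{1/2}.
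\]
Average over $t$, and apply \eqref{e.weak} for each $\omega$ with $\int_0^T|f|_{V^*}dt\leqslant aT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.nec}]
Suppose there is a mild solution and $\mu(D_F)=0$. Apply Lemma~\ref{l.ac} with $\Gamma=D_F$. The left-hand side equals $1$, and the last term vanishes since $R_t(x,\cdot)\ll\mu$. Letting $b\to\infty$ and then $a\to\infty$ gives a contradiction. The second assertion follows from the zero-one law for linear subspaces.
\end{proof}

\subsection{Compactness and proof of Theorem~\ref{t.wp}}

We keep the notation of Section~\ref{ss.apriori}. By \eqref{e.ui}, the integrals $\int_0^T|f^\alpha|_{V^*}dt$ are bounded by a finite random variable independent of $\alpha$. Since $R_t(x,\cdot)\ll\mu$, Lemma~\ref{l.ac} gives
\begin{equation}\label{e.uac}
\sup_{\alpha>0}\int_0^T\PP(X^\alpha_t\in\Gamma)\,dt\longrightarrow0\qquad\text{as }\mu(\Gamma)\to0 .
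\end{equation}

Fix a sequence $\alpha_n\to0$, and write $X^n,f^n,z^n,\eta^n$ for the corresponding processes. By Egorov's theorem and \eqref{e.uac}, there are compact sets $\Sigma_j\subset D_F$, $j\geqslant1$, such that $F_{\alpha_n}\to F_0$ uniformly on each $\Sigma_j$ and
\[
\sup_n\E\Leb\{t\leqslant T:X^n_t\notin\Sigma_j\}\leqslant4^{-j}.
\]
In particular $F_0$ is continuous on $\Sigma_j$. The random variables
\[
\Lambda_n:=\sum_{j\geqslant1}2^j\Leb\{t\leqslant T:X^n_t\notin\Sigma_j\}
\]
satisfy $\E\Lambda_n\leqslant1$.

\begin{prop}\label{p.compact}
For almost every $\omega$ the following holds. Every subsequence along which $\Lambda_n(\omega)$ is bounded has a further subsequence along which $X^n(\omega)$ converges in $H$, uniformly on compact subsets of $[0,T)$, to a regular solution $X$ with drift $f=F_0(X)$.
\end{prop}

\begin{proof}
Fix an $\omega$ for which the assertions of Section~\ref{ss.apriori} hold. We pass to subsequences without changing notation.

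\emph{Step 1: the limit equation.} By Proposition~\ref{p.apriori} and \eqref{e.z}, the functions $z^n$ are uniformly bounded in $H$, bounded in $L^2(0,T;V)$, and equicontinuous in $V^*$. So $z^n\to z$ in $C([0,T];V^*)$ and weakly in $L^2(0,T;V)$, where $z$ is weakly continuous in $H$. Since $|v|^2\leqslant|v|_V|v|_{V^*}$, we also have $z^n\to z$ in $L^2(0,T;H)$. We may thus assume that $z^n_t\to z_t$ in $H$ for all $t$ in a set $\mathcal T$ of full measure which contains $0$.

Put $X:=y+z$. As $\Sigma_j$ is closed, $\Leb\{t:X_t\notin\Sigma_j\}\leqslant2^{-j}\sup_n\Lambda_n$. Hence $X_t\in D_F$ for almost every $t$. By the choice of $\Sigma_j$, the functions $f^n$ converge in measure to $f:=F_0(X)$ in $H$, and we may assume that they converge almost everywhere. By uniform integrability $f^n\to f$ in $L^1(0,T;V^*)$. Therefore \eqref{e.mild} holds, and $\dot z=Az+f+h$.

Fatou's lemma applied to $\eta^n\geqslant\kappa|f^n|_K$ shows that
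\begin{equation}\label{e.L1}
\la f,z\ra\in L^1(0,T),\qquad|f|_K\in L^1(0,T).
\end{equation}
It also shows that $\limsup_n\int_s^t\la f^n,z^n\ra dr\leqslant\int_s^t\la f,z\ra dr$. Passing to the limit in \eqref{e.z}, we get
\begin{equation}\label{e.EI}
|z_t|^2+2\int_s^t|z|_V^2\,dr\leqslant|z_s|^2+2\int_s^t\la f+h,z\ra\,dr,\qquad s\in\mathcal T,\ t\geqslant s .
\end{equation}
Taking $s=0$ and using weak continuity, we see that $z_t\to z_0$ in $H$ as $t\to0$.

\emph{Step 2: continuity and regularity.} We compare $z$ with its own time shift. Fix $T'<T$. For $s\leqslant T'$ and $0\leqslant\tau<T-T'$ put
\[
\mathcal D_s(\tau):=-\la f_{s+\tau}-f_s,X_{s+\tau}-X_s\ra\geqslant0,\qquad\mathcal Y_s(\tau):=\la f_{s+\tau}-f_s,y_{s+\tau}-y_s\ra .
\]
For almost every $s$ we have $f_s\in H$, so $r\mapsto\la f_s,y_r\ra$ is continuous. This function is bounded by $|f_s|_K$, because $y$ takes values in the symmetric set $K$. We substitute $s+\tau$ for $s$ in the terms containing $f_{s+\tau}$ and apply dominated convergence, using \eqref{e.L1}. This shows that for $t\leqslant T'$
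\begin{equation}\label{e.Y}
\tau\mapsto\int_0^t\mathcal Y_s(\tau)\,ds\ \text{ is continuous},\qquad\lim_{\tau\to0}\int_0^{T'}|\mathcal Y_s(\tau)|\,ds=0 .
\end{equation}

Now let $\tau\in\mathcal T$, and let a tilde denote the time shift by $\tau$. We have the identity
\[
\la f_s,\tilde z_{s+r}\ra+\la\tilde f_{s+r},z_s\ra=\la f_s,z_s\ra+\la\tilde f_{s+r},\tilde z_{s+r}\ra+\mathcal Y_s(\tau+r)+\mathcal D_s(\tau+r).
\]
Integrate over $s\in[0,t]$ and let $r\to0$. The integrals of the first three terms on the right converge by \eqref{e.L1} and \eqref{e.Y}. Fatou's lemma applies to the last term, since translations are continuous for convergence in measure. Thus Lemma~\ref{l.cross}, applied to $z$ and $\tilde z$, gives
\begin{multline*}
\la z_t,\tilde z_t\ra+2\int_0^t(z,\tilde z)_V\,ds\geqslant\la z_0,z_\tau\ra+\int_0^t\big(\la h,\tilde z\ra+\la\tilde h,z\ra\big)\,ds\\
+\int_0^t\big(\la f,z\ra+\la\tilde f,\tilde z\ra+\mathcal Y(\tau)+\mathcal D(\tau)\big)\,ds .
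\end{multline*}
Add the inequalities \eqref{e.EI} on $[0,t]$ and on $[\tau,t+\tau]$, and subtract twice the last inequality. The terms $\la f,z\ra$ and $\la\tilde f,\tilde z\ra$ cancel, and we are left with
\begin{multline*}
|\tilde z_t-z_t|^2+2\int_0^t\big(|\tilde z-z|_V^2+\mathcal D(\tau)\big)\,ds\\
\leqslant|z_\tau-z_0|^2+2\int_0^t\big(\la\tilde h-h,\tilde z-z\ra-\mathcal Y(\tau)\big)\,ds .
\end{multline*}
By Young's inequality, for all $t\leqslant T'$,
\[
|z_{t+\tau}-z_t|^2+2\int_0^t\mathcal D_s(\tau)\,ds\leqslant|z_\tau-z_0|^2+\int_0^{T'}\big(|h_{s+\tau}-h_s|_{V^*}^2+2|\mathcal Y_s(\tau)|\big)\,ds .
\]
The right-hand side tends to $0$ as $\tau\to0$. Since $\mathcal T$ has full measure, this proves \eqref{e.reg}. It also shows that the continuous functions $\eps^{-1}\int_0^\eps z_{t+\tau}d\tau$ converge to $z$ in $H$, uniformly on $[0,T']$. So $z$ is continuous, and $(X,f)$ is a regular solution.

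\emph{Step 3: uniform convergence.} By \eqref{e.energy} the functions $|z^n_t|^2-\int_0^tm\,dr$ are non-increasing. They converge on $\mathcal T$ to a continuous function, and hence they converge uniformly on $[0,T']$. Moreover, $\la z^n_t,z_t\ra\to|z_t|^2$ uniformly on $[0,T']$. Indeed, $z^n$ is bounded in $H$ and converges uniformly in $V^*$, while $z([0,T'])$ is compact in $H$. Therefore $\sup_{t\leqslant T'}|z^n_t-z_t|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.wp}]
Uniqueness is Proposition~\ref{p.uniq}. Let $T'<T$ and $\lambda>0$. Almost surely
\[
\mathbf 1_{\{\Lambda_n\leqslant\lambda,\ \Lambda_k\leqslant\lambda\}}\sup_{t\leqslant T'}|X^n_t-X^k_t|\longrightarrow0\qquad\text{as }n,k\to\infty .
\]
Otherwise Proposition~\ref{p.compact} would produce two different regular solutions for the same $\omega$. Since $\PP(\Lambda_n>\lambda)\leqslant1/\lambda$, the sequence $X^n$ is Cauchy in probability in $C([0,T'];H)$. Its limit $X$ is continuous on $[0,T)$ and adapted to the completed filtration of $W$.

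Pass to a subsequence which converges almost surely. Along it $\liminf\Lambda_n<\infty$ almost surely, by Fatou's lemma. Proposition~\ref{p.compact} now shows that $(X,F_0(X))$ is a regular solution on $[0,T)$. By uniqueness it does not depend on the sequence $\alpha_n$, and the solutions for different $T$ are consistent. Finally, $\sup_{t\leqslant T}|X^\alpha_t|^2\leqslant2M+c$, so \eqref{e.conv} follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{t.eq}}

\begin{proof}
The contraction estimate holds for $X^{\alpha,x}$ by dissipativity, and it passes to the limit. For bounded Lipschitz $\phi$ the functions $P^\alpha_t\phi$ are uniformly Lipschitz and converge pointwise to $P_t\phi$. So the Markov property also passes to the limit. The semigroup contracts the quadratic Wasserstein distance by the factor $e^{-\beta t}$. It therefore has an invariant probability measure $\nu$, and $P_t(x,\cdot)\to\nu$ weakly for every $x$. The latter property implies that $\nu$ is unique.

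Inequality \eqref{e.harnack} passes to the limit for bounded continuous $\phi$, and then extends to bounded Borel $\phi$. Hence for each $t>0$ the measures $P_t(x,\cdot)$ are equivalent to each other and to their mixture $\nu$. Lemma~\ref{l.ac} applied to $X^x$ gives $\int_0^1P_t(x,\cdot)\,dt\ll\mu$. Thus $\nu\ll\mu$.

To prove that $\mu\ll\nu$, we start the equation from a Gaussian law and consider small times. Take $g,y,h$ from Section~\ref{ss.apriori}. By Fubini's theorem and Lebesgue's differentiation theorem, there is $s\in(0,T)$ such that almost surely
\[
g_s\in V,\qquad\sup_{0<r\leqslant T-s}\frac1r\int_s^{s+r}|h|^2_{V^*}dt<\infty .
\]
Let $\hat X^\alpha$ solve the approximating equation on $[s,T]$ with $\hat X^\alpha_s=W_A(s)$. Put $\hat f^\alpha=F_\alpha(\hat X^\alpha)$ and $\hat z=\hat X^\alpha-y+g_s$. Then $\hat z_s=0$, and $\hat z$ satisfies \eqref{e.z} with $\hat f^\alpha$ and $h-Ag_s$ in place of $f^\alpha$ and $h$. Inequality \eqref{e.key} with an integer $R\geqslant|g_s|_V+1$ gives
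\[
|\hat f^\alpha|_{V^*}\leqslant-\la\hat f^\alpha,\hat z\ra+c_R(1+|g_s|+|\hat z|).
\]
As in Proposition~\ref{p.apriori}, we conclude that
\[
\frac1r\int_s^{s+r}|\hat f^\alpha|_{V^*}dt\leqslant\Xi,\qquad0<r\leqslant T-s,
\]
where $\Xi$ is a finite random variable independent of $\alpha$ and $r$.

Now apply Lemma~\ref{l.ac} on the interval $[s,s+r]$, where the process $O$ is $W_A$, and use \eqref{e.mut}. For open sets the resulting bound passes to the limit $\alpha\to0$. Hence the measures $\nu_r:=r^{-1}\int_0^r\mu_sP_t\,dt$ satisfy
\begin{equation}\label{e.nur}
\sup_{0<r\leqslant T-s}\nu_r(U)\longrightarrow0\qquad\text{as }\mu(U)\to0,\ U\text{ open}.
\end{equation}
Furthermore $\nu_r\ll\nu$, and $\nu_r\to\mu_s$ weakly as $r\to0$. Let $\Gamma$ be compact with $\nu(\Gamma)=0$, and let $U\supset\Gamma$ be open. Then
\[
\mu_s(\Gamma)\leqslant\liminf_{r\to0}\nu_r(U)=\liminf_{r\to0}\nu_r(U\setminus\Gamma).
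\]
Letting $U$ shrink to $\Gamma$ and using \eqref{e.nur}, we get $\mu_s(\Gamma)=0$. Since $\mu_s$ is equivalent to $\mu$, this proves $\mu\ll\nu$. The last assertion of the theorem now follows from the Cameron--Martin theorem.
\end{proof}

\section{Examples and proof of Theorem~\ref{t.sharp}}\label{s.ex}

\subsection{Parabolic systems}

Maximality of the drift does not have to be checked in applications. Every dissipative map $D\to H$ has an $m$-dissipative extension $F$. For $v\in V$, each line parallel to $v$ contains at most countably many points $u$ at which $\la F(u),v\ra$ takes more than one value. Using a countable dense set of such $v$, we see that $F$ is single-valued $\mu$-almost everywhere on $D_F$. So if $D$ satisfies \eqref{e.cond}, then $F_0$ agrees $\mu$-almost everywhere with the original map. By Theorem~\ref{t.eq}, the process $X^x$ solves the original equation.

\begin{ex}
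Let $H=L^2((0,1);\R^d)$, and let $Au=(au')'$ with Dirichlet boundary conditions. Here $a$ is a bounded measurable field of symmetric, uniformly positive matrices. Then $V=H^1_0$, and Assumptions~\ref{A1} and~\ref{A2} hold for every invertible $\sigma$. By \eqref{e.Q} and Kolmogorov's criterion, $\mu$ is carried by the H\"older space $C^\delta$ for each $\delta<1/2$. Hence Theorems~\ref{t.wp} and~\ref{t.eq} apply to \emph{every} dissipative map $C^\delta\to L^2$, local or not, and to every initial datum in $L^2$. No potential, maximum principle, continuity or growth condition is needed.
\end{ex}

\subsection{Diagonal drifts}

\begin{proof}[Proof of Theorem~\ref{t.sharp}{\rm(i)} and {\rm(ii)}]
Let $e_k$ be the eigenfunctions of $-A$, with eigenvalues $\lambda_k=\pi^2k^2$. The variables $\gamma_k(u):=\sqrt{2\lambda_k}\,\la u,e_k\ra$ are independent standard normal under $\mu$. Given numbers $a_k\geqslant1$ for $k\geqslant3$, put
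\[
\Phi(u):=\frac12\sum_{k\geqslant3}a_k\big(\gamma_k(u)-a_k\big)^+,\qquad F:=-\partial\Phi .
\]
Then $u\in D_F$ if and only if $\gamma_k(u)>a_k$ for only finitely many $k$. For any mild solution, the process $\xi_k:=\gamma_k(X)$ is the unique solution of
\[
d\xi_k=-\lambda_k(\xi_k+a_kI_k)\,dt+\sqrt{2\lambda_k}\,d\la W,e_k\ra,\qquad I_k:=\mathbf 1_{\{\xi_k>a_k\}} .
\]
Moreover, for almost every $t$,
\begin{equation}\label{e.lower}
|f_t|_{V^*}\geqslant2^{-1/2}\sup_ka_kI_k(t),\qquad|f_t|\geqslant\sup_kka_kI_k(t).
\end{equation}

The scalar diffusion $\xi_k$ is reversible, with an invariant density proportional to $\exp(-r^2/2-a_k(r-a_k)^+)$. By convexity its spectral gap is at least $\lambda_k$. The invariant probability $q_k$ of $(a_k,\infty)$ and the number $\mu(\gamma_k>a_k)$ are both comparable to $a_k^{-1}e^{-a_k^2/2}$. Suppose $\sum q_k<\infty$. Then $\mu(D_F)=1$. The product of the invariant laws is proportional to $e^{-2\Phi}\mu$, so it is equivalent to $\mu$.

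Start the scalar equations from this product measure. Let $b_k>0$ satisfy
\begin{equation}\label{e.three}
\sum_kb_kq_k=\infty,\qquad\sum_k\frac{b_k^2q_k}{\lambda_k}<\infty,\qquad\sum_kb_kq_k\sum_{j>k}q_j<\infty .
\end{equation}
For every $n$ we have
\[
\sup_kb_kI_k\geqslant\sum_{k\leqslant n}b_kI_k-\sum_kb_kI_k\sum_{j>k}I_j .
\]
The integral of the last sum over $[0,T]$ has finite expectation. The variables $\int_0^Tb_kI_k\,dt$ are independent, with means $Tb_kq_k$ and variances at most $2Tb_k^2q_k/\lambda_k$. So their sum diverges almost surely. Hence $\int_0^T\sup_kb_kI_k\,dt=\infty$ almost surely, for $\mu$-a.e.\ initial point and all $T>0$.

For (i) take $a_k^2=2\log k+2\log\log k$ and $b_k=a_k$. Then $q_k$ is comparable to $k^{-1}(\log k)^{-3/2}$, and \eqref{e.three} holds. By \eqref{e.lower} there is no mild solution for $\mu$-a.e.\ $x$.

For (ii) take $a_k^2=4\log k$ and $b_k=ka_k$. Then $q_k$ is comparable to $k^{-2}a_k^{-1}$, and \eqref{e.three} holds. Assumption~\ref{A3} holds for $1<\theta<\sqrt2$, by the Borel--Cantelli lemma. By \eqref{e.lower} we have $\int_0^T|f_t|\,dt=\infty$. Absolute continuity on path space would imply $\int_0^T|f_t|^2dt<\infty$ by Girsanov's theorem, so it fails.
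\end{proof}

In example (i) the equation can still be solved coordinate by coordinate. We do not know whether, for a general $F$ with $\mu(D_F)=1$, the Yosida approximations converge without the second condition in Assumption~\ref{A3}.

\subsection{A linear part which is not sectorial}

In the last example, fast rotations prevent the drift from correcting large values of certain modes. These modes then exert an infinite total force on one coordinate.

\begin{proof}[Proof of Theorem~\ref{t.sharp}{\rm(iii)}]
Let $H=\R\oplus\bigoplus_{k\geqslant1}\mathbb C^{n_k}$, regarded as a real Hilbert space, and write $u^0$ for the first coordinate of $u$. Let $A=-1$ on $\R$, and let $A=\lambda_k\operatorname{diag}(-1+ij)_{j=1}^{n_k}$ on the $k$-th block. In that block put $v_k:=n_k^{-1/2}(1,\dots,1)$, and define $\gamma_k(u):=\sqrt{2\lambda_k}\,\la u,v_k\ra$. Under $\mu$ each $\gamma_k$ is standard normal. We have $\la e^{tA}v_k,v_k\ra=r_k(\lambda_kt)$, where
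\[
r_k(s)=\frac{e^{-s}}{n_k}\sum_{j=1}^{n_k}\cos(js),\qquad\int_0^\infty|r_k(s)|\,ds\leqslant cn_k^{-1/2}.
\]
The estimate follows from the Cauchy--Schwarz inequality on each period.

We choose the parameters in the following order. Let $p_k:=\mu(\gamma_k>2k+3)$ and $w_k:=k/p_k$. Choose $n_k$ such that $2w_k\int_0^\infty|r_k|\,ds\leqslant1$. The process $s\mapsto\gamma_k(W_A(s/\lambda_k))$ is a linear functional of an ergodic finite-dimensional Ornstein--Uhlenbeck process, and its law does not depend on $\lambda_k$. Put
\[
S_k:=\{t\in[T/2,T]:\ \gamma_k(W_A(t))>2k+3\}.
\]
By the ergodic theorem we can choose $\lambda_k\geqslant4^kn_k^2$ so large that, for each $T\geqslant1/k$,
\begin{equation}\label{e.Sk}
\PP\big(w_k\Leb(S_k)\geqslant kT/4\big)\geqslant1-1/k .
\end{equation}
Assumption~\ref{A2} then holds with $\eps=1/2$.

Define
\[
\Phi(u):=\sum_kw_k\big(\gamma_k(u)-u^0-k\big)^+,\qquad F:=-\partial\Phi .
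\]
If $\gamma_k(u)/k\to0$, then only finitely many terms are non-zero at $u$, and a subgradient of their sum is a subgradient of $\Phi$. So $D_F$ contains a linear subspace of full measure.

The $k$-th term of $\Phi$ is continuous. The sum of the other terms is non-increasing in $u^0$ and does not depend on the $k$-th block. By the sum rule for subdifferentials, the $k$-th block of any $f\in F(u)$ equals $-\vartheta_k\sqrt{2\lambda_k}\,v_k$, where
\begin{equation}\label{e.sub}
0\leqslant\vartheta_k\leqslant w_k,\qquad f^0\geqslant\vartheta_k,\qquad\vartheta_k=w_k\ \text{ if }\gamma_k(u)-u^0>k .
\end{equation}

For $\alpha>0$ let $X=X^{\alpha,x}$ and $f=F_\alpha(X)$. For $\alpha=0$ let $(X,f)$ be a coordinatewise solution, assuming that one exists. In both cases $f_t\in F(X_t+\alpha f_t)$ for almost every $t$. By \eqref{e.sub} and the choice of $n_k$,
\[
\big|\gamma_k\big(X_t-e^{tA}x-W_A(t)\big)\big|\leqslant2w_k\int_0^\infty|r_k|\,ds\leqslant1 .
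\]
Put $J:=\int_0^Tf^0_t\,dt$ and $\zeta:=|x|+\sup_{t\leqslant T}|W_A(t)|$. Since $f^0\geqslant0$, we have $X^0_t\leqslant\zeta+J$ on $[0,T]$, and $X^0_T\geqslant e^{-T}J-\zeta$.

Let $k$ be so large that $|\gamma_k(e^{tA}x)|\leqslant1$ for $t\geqslant T/2$, and let $\alpha(2\lambda_k+1)w_k\leqslant1$. Suppose $\zeta+J\leqslant k$. If $t\in S_k$ and $f^0_t<w_k$, then $u=X_t+\alpha f_t$ satisfies
\[
\gamma_k(u)-u^0\geqslant\gamma_k(X_t)-X^0_t-1>k,
\]
which contradicts \eqref{e.sub}. So in this case $f^0\geqslant w_k$ almost everywhere on $S_k$. In all cases, therefore,
\[
J\geqslant\min\{k-\zeta,\ w_k\Leb(S_k)\}.
\]
By \eqref{e.Sk} the right-hand side tends to infinity in probability as $k\to\infty$. For $\alpha=0$ this contradicts $J<\infty$. For $\alpha\to0$ it shows that $J$, and hence $X^0_T$, tends to infinity in probability.
\end{proof}

\end{document}
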